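\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Fc}{\mathscr{F}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\ddc}{dd^c}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\supp}{\operatorname{supp}}

\title[A short proof of zero Lelong numbers]
{Zero Lelong numbers of directed harmonic currents: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguy\^en proved that a directed positive harmonic current with no mass on the
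invariant hyperplanes has zero Lelong number at a weakly hyperbolic singularity.
We derive this theorem from integration by parts against explicit test functions,
with no disintegration of the current and no Poisson kernel. The proof works
whenever the eigenvalues do not all lie on one ray from the origin, and this
condition is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

This note gives a short and elementary proof of the following theorem of
Nguy\^en \cite[Theorem 1.1]{Ng20}.

\begin{theorem}[Main Theorem]\label{T:main}
Let $n\geq2$, let $\lambda_1,\ldots,\lambda_n\in\C\setminus\{0\}$, and let $\Fc$
be the foliation of $\D^n$, singular at $0$, by the integral curves of
$$\Phi=\sum_{j=1}^n\lambda_jz_j\frac{\partial}{\partial z_j}.$$
Assume that some ratio $\lambda_k/\lambda_l$ is not real. If $T$ is a positive
harmonic current directed by $\Fc$ with no mass on
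$\Zc:=\{z\in\D^n:\ z_1\cdots z_n=0\}$, then its Lelong number $\nu(T,0)$ is zero.
\end{theorem}

As in \cite{Ng20}, the current is only given on $\D^n\setminus\{0\}$, and nothing
is assumed about its extension through $0$. The proof uses only the following
weaker condition on the eigenvalues:
\begin{equation}\label{e:ray}
\text{some ratio $\lambda_k/\lambda_l$ is not a positive real number.}
\end{equation}
It yields a more precise statement, which also contains \cite[Theorem 1.2]{Ng20}.

\begin{theorem}\label{T:main_bis}
Let $\lambda_1,\ldots,\lambda_n\in\C\setminus\{0\}$ satisfy \eqref{e:ray}, and let
$T$ be a positive harmonic current on $\Omega:=\D^n\setminus\Zc$ directed by
$\Fc|_\Omega$. Assume that, for some $r_0\in(0,1)$, the mass of $T$ on
$K\cap\Omega$ is finite for each compact set $K\subset\D^n\setminus(r_0\D)^n$. Then:
\begin{enumerate}
\item the mass of $T$ on $K\cap\Omega$ is finite for each compact set $K\subset\D^n$;
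\item the extension of $T$ by zero is $\ddc$-closed on $\D^n$;
\item $\nu(T,x)=0$ for all $x\in\Zc$.
\end{enumerate}
\end{theorem}

For $n=2$, Theorem \ref{T:main} was obtained in \cite{Ng18}, following work of
Forn{\ae}ss--Sibony \cite{FS}. The proofs in \cite{Ng18,Ng20}, which are the only
earlier ones known to us, have three stages. The current is disintegrated into
positive harmonic functions on the leaves, which are parametrized by sectors or by
convex polygons. These functions are shown to be the Poisson integrals of their
boundary values. Finally, the Poisson kernels are estimated uniformly in the leaf.
Dinh--Wu \cite{DW} showed that the resulting mass bound $o(r^2)$ cannot be
improved. They also used Poisson kernels to prove $\ddc$-closedness across a
hyperbolic singularity in dimension $2$, see \cite[Section 3]{DW}.

Chen \cite{Chen} studied real ratios in dimension $2$, for currents whose extension
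is $\ddc$-closed. He showed that a nonzero current has positive Lelong number if the
ratio is positive. For a negative ratio he proved vanishing when the ratio is
rational or the current is periodic, and left the general case open.
Theorem \ref{T:main_bis} covers that case. For diffuse \emph{closed} currents it was
known, see \cite[Lemma 7.2]{PS} and the reference given there.

\medskip

Our main idea is to construct smooth functions $f_\epsilon$ which are holomorphic
along the leaves, vanish to infinite order at $0$, and tend boundedly to $1$ on
$\Omega$. Since $f_\epsilon$ is negligible near $0$, the Lelong number at $0$ is
detected by the leafwise subharmonic weight $\log(\|z\|^2+A^2|f_\epsilon|^2)$ just as
it is by $\log\|z\|^2$. Integration by parts moves the computation to a region away
from $0$. There, for $A$ large and $\epsilon$ small, the new weight is almost
constant outside a set of small mass, so the Lelong number must vanish.

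Several ingredients are classical. The function
$f_\epsilon=\exp(-\epsilon w^\gamma)$ is the multiplier of Phragm\'en--Lindel\"of
\cite{PL}. The exponent $\gamma>1$ attached to a sector is already central in
\cite{FS,Ng18}, and \cite{Ng20} also singles out two coordinates to produce such a
sector. Truncation by $\log|z_1\cdots z_n|$ comes from the extension theory of
currents \cite{ElMir,Sibony,DEE}, and finiteness of the mass near an isolated point
is due to Alessandrini--Bassanelli \cite{AB}. Logarithmic weights, and the freedom to
change them, go back to Lelong, Skoda \cite{Skoda} and Demailly \cite{Demailly}.
No result of the papers cited here is needed in the proof.

\medskip

Section \ref{S:Background} restates the hypotheses in terms of a measure.
Section \ref{S:Functions} constructs $f_\epsilon$, and Section \ref{S:Estimates}
justifies integration by parts across $\Zc$. Both theorems are proved in
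Section \ref{S:Proof}. Section \ref{S:Remarks} shows that \eqref{e:ray} is necessary.

\smallskip
\noindent{\bf Notation.} We write $\D$ for the unit disc, $\|\cdot\|$ for the
Euclidean norm, $\B(x,r)$ for the Euclidean ball, and
$\ddc=\frac i\pi\partial\bar\partial$. Test functions may be complex-valued.

\section{Background}\label{S:Background}

We regard $\Phi$ and $\bPhi=\sum\bar\lambda_j\bar z_j\,\partial/\partial\bar z_j$ as
commuting derivations, acting componentwise on vector-valued functions, and we set
$$L:=\Phi\bPhi.$$
In the parametrization
$\zeta\mapsto(z_1e^{\lambda_1\zeta},\ldots,z_ne^{\lambda_n\zeta})$ of a leaf, $\Phi$
and $\bPhi$ become $\partial/\partial\zeta$ and $\partial/\partial\bar\zeta$. Locally
$\zeta$ is unique up to an additive constant. So
$\omega:=\frac i\pi d\zeta\wedge d\bar\zeta$ is a well-defined positive form along the
leaves, and the restriction of $\ddc u$ to the leaves is $(Lu)\,\omega$.

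A \emph{directed positive harmonic current} $T$ is a continuous linear form on the
leafwise $(1,1)$-forms with compact support in the regular part of the foliation,
which is nonnegative on positive forms and satisfies $T(\ddc\psi)=0$ for all test
functions $\psi$ supported in that part, see \cite[Section 2]{Ng20}. The functional
$\psi\mapsto T(\psi\omega)$ on $\Cc^\infty_c(\Omega)$ is positive, hence given by a
positive Radon measure $\sigma$ on $\Omega$. \emph{All integrals against $\sigma$ are
taken over $\Omega$.} Harmonicity gives
\begin{equation}\label{e:harmonic}
\int L\psi\,d\sigma=0\qquad\text{for}\quad\psi\in\Cc^\infty_c(\Omega).
\end{equation}
The mass measure of $T$ is $T\wedge\ddc\|z\|^2$. In both theorems it is carried by
$\Omega$, so the mass of $T$ on a Borel set $E\subset\D^n$ is
\begin{equation}\label{e:mass}
\|T\|_E=\int_E\|\Phi z\|^2\,d\sigma,\qquad\text{where}\quad
\|\Phi z\|^2=L\|z\|^2=\sum_{j=1}^n|\lambda_jz_j|^2.
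\end{equation}
The \emph{Lelong number} of $T$ at $x$ is
$$\nu(T,x):=\limsup_{r\to0+}\frac{\|T\|_{\B(x,r)}}{\pi r^2}.$$

\section{Leafwise holomorphic functions on a singular flow box}\label{S:Functions}

Condition \eqref{e:ray} enters the proof only through the following lemma.

\begin{lemma}\label{L:f}
Assume \eqref{e:ray} and fix any $k\in\{1,\ldots,n\}$. There are functions
$f_\epsilon\in\Cc^\infty(\D^n)$, $0<\epsilon\leq1$, and constants $C>0$, $\gamma>1$
such that:
\begin{itemize}
\item[(a)] $\bPhi f_\epsilon=0$;
\item[(b)] $f_\epsilon$ vanishes to infinite order on $\{z_k=0\}$;
\item[(c)] $|f_\epsilon|\leq1$, $|\Phi f_\epsilon|\leq C\epsilon^{1/\gamma}$, and
$f_\epsilon\to1$ pointwise on $\Omega$ as $\epsilon\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
The $\lambda_j$ do not all lie on one ray from the origin, so there is $l$ with
$\lambda_k/\lambda_l\notin(0,\infty)$. Then $\bar\lambda_l$ and $-\bar\lambda_k$ do
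not point in opposite directions. Hence there is $\rho\in\C$ such that
$a:=\rho\bar\lambda_l$ and $b:=-\rho\bar\lambda_k$ both have real part at least $1$.
On $U:=\{z\in\D^n:\ z_kz_l\neq0\}$, set
$$w:=-a\log|z_k|^2-b\log|z_l|^2,\qquad s:=-\log|z_kz_l|^2>0.$$
Then $\bPhi w=-a\bar\lambda_k-b\bar\lambda_l=0$, and $\Phi w$ is constant. Since $w$ is
a combination of $a$ and $b$ with positive coefficients of sum $s$,
$$s\leq|w|\leq(|a|+|b|)s,\qquad
|\arg w|\leq\alpha:=\max(|\arg a|,|\arg b|)<\pi/2.$$
Choose $\gamma>1$ with $\gamma\alpha<\pi/2$ and put $c:=\cos(\gamma\alpha)>0$. Using
the principal branch of the power, define
$$f_\epsilon:=\exp(-\epsilon w^\gamma)\ \text{ on }U,\qquad
f_\epsilon:=0\ \text{ on }\D^n\setminus U.$$
On $U$ we have $\bPhi f_\epsilon=0$ and
$|f_\epsilon|\leq e^{-c\epsilon|w|^\gamma}\leq e^{-c\epsilon s^\gamma}$.

The partial derivatives of $w$ of order $m\geq1$ are $O(e^{ms/2})$. By the chain rule,
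each partial derivative of $f_\epsilon$ is therefore $O(e^{Ns-c\epsilon s^\gamma})$ as
$s\to\infty$, with $N$ depending on its order. As $\gamma>1$, this tends to $0$ faster
than any power of $|z_kz_l|=e^{-s/2}$. So $f_\epsilon$ is smooth on $\D^n$ and
satisfies (a) and (b). Finally, on $U$,
$$|\Phi f_\epsilon|\leq\gamma|\Phi w|\,\epsilon|w|^{\gamma-1}e^{-c\epsilon|w|^\gamma}
\leq\gamma|\Phi w|\,\epsilon^{1/\gamma}\,\sup_{y>0}y^{1-1/\gamma}e^{-cy}.$$
The other assertions in (c) are clear.
\end{proof}

\section{Integration by parts: main estimates}\label{S:Estimates}

Let $T$ be as in Theorem \ref{T:main_bis}. A \emph{cut-off} will mean a function
$\chi\in\Cc^\infty_c(\D^n)$ with $0\leq\chi\leq1$ and $\chi=1$ near the closure of
$(r_0\D)^n$. Given $\chi$, put $S:=\Omega\cap\supp d\chi$. The hypothesis on $T$ and
\eqref{e:mass} show that $\sigma(S)<\infty$. So if $u\in\Cc^\infty(\Omega)$ and
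$u,\Phi u,\bPhi u$ are bounded on $S$, we can define the boundary term
$$B(u):=\int\big(L(\chi u)-\chi Lu\big)\,d\sigma
=\int_S\big(u\,L\chi+\Phi u\,\bPhi\chi+\bPhi u\,\Phi\chi\big)\,d\sigma.$$
By dominated convergence,
\begin{equation}\label{e:continuity}
B(u_m)\to B(u)\quad\text{if }(u_m,\Phi u_m,\bPhi u_m)\to(u,\Phi u,\bPhi u)
\text{ pointwise and boundedly on }S.
\end{equation}

To truncate near $\Zc$ we use $\ell:=\log|z_1\cdots z_n|^2$. On $\Omega$ this function
is negative, $\Phi\ell$ and $\bPhi\ell$ are constant, and $L\ell=0$. For $K\subset\D^n$
compact and $M>0$, the set $K\cap\{\ell\geq-M\}$ is a compact subset of $\Omega$. We
also fix a smooth convex function $\theta$ on $\R$ with $\theta=0$ on $(-\infty,-2]$ and
$\theta'=1$ on $[-1,\infty)$.

\begin{lemma}\label{L:mass}
For every compact set $K\subset\D^n$ we have $\int_K\|z\|\,d\sigma<\infty$.
\end{lemma}

\begin{proof}
Take a cut-off $\chi$ equal to $1$ on $K$. On $\Omega$, the function $p:=\sum|z_j|$
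satisfies
$$0<p<n,\qquad\Phi p=\tfrac12\sum\lambda_j|z_j|,\qquad
Lp=\tfrac14\sum|\lambda_j|^2|z_j|.$$
For $0<\eta\leq1$ let $u_\eta:=\theta(p+\eta\ell)$. Then
$\chi u_\eta\in\Cc^\infty_c(\Omega)$, and $u_\eta,\Phi u_\eta,\bPhi u_\eta$ are bounded
uniformly in $\eta$. Since $\theta''\geq0$, we have
$Lu_\eta\geq\theta'(p+\eta\ell)\,Lp\geq0$. Hence, by \eqref{e:harmonic},
$$\int_K\theta'(p+\eta\ell)\,Lp\,d\sigma\leq\int\chi\,Lu_\eta\,d\sigma=-B(u_\eta),$$
and the right-hand side is bounded independently of $\eta$. As $\eta\to0$, we have
$\theta'(p+\eta\ell)\to1$ on $\Omega$. Fatou's lemma gives $\int_KLp\,d\sigma<\infty$,
which is equivalent to the claim.
\end{proof}

\begin{lemma}\label{L:Stokes}
If $\psi\in\Cc^\infty_c(\D^n)$ and $\psi(0)=0$, then $\int L\psi\,d\sigma=0$.
\end{lemma}

\begin{proof}
For $0<\eta\leq1$ let $\kappa_\eta:=\theta'(\eta\ell)$. Then
$\kappa_\eta\psi\in\Cc^\infty_c(\Omega)$, so $\int L(\kappa_\eta\psi)\,d\sigma=0$ by
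\eqref{e:harmonic}. The functions
$\kappa_\eta,\Phi\kappa_\eta,\bPhi\kappa_\eta,L\kappa_\eta$ are bounded uniformly in
$\eta$. The functions $\psi,\Phi\psi,\bPhi\psi,L\psi$ are $O(\|z\|)$, because both
$\psi$ and the vector field $\Phi$ vanish at $0$. Thus $L(\kappa_\eta\psi)=O(\|z\|)$
uniformly in $\eta$, and this function is zero outside $\supp\psi$. Near any given
point of $\Omega$ we have $\kappa_\eta=1$ for small $\eta$. The result follows from
Lemma \ref{L:mass} and dominated convergence.
\end{proof}

\section{Proof of the Main Theorem}\label{S:Proof}

\begin{proof}[Proof of Theorem \ref{T:main_bis}]
Assertion (1) follows from Lemma \ref{L:mass} and \eqref{e:mass}. For the rest, fix
$x\in\Zc$, an index $k$ with $x_k=0$, and a cut-off $\chi$ equal to $1$ near $x$. Let
$f_\epsilon$ be given by Lemma \ref{L:f} for this $k$.

\smallskip
\noindent{\bf Proof of assertion (2).}
Since $f_\epsilon(0)=0$ and $Lf_\epsilon=0$, Lemma \ref{L:Stokes} applied to
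$\chi f_\epsilon$ gives $B(f_\epsilon)=0$. Let $\epsilon\to0$. By Lemma \ref{L:f} and
\eqref{e:continuity},
\begin{equation}\label{e:flux}
\int L\chi\,d\sigma=B(1)=0.
\end{equation}
For any $\psi\in\Cc^\infty_c(\D^n)$, Lemma \ref{L:Stokes} applies to
$\psi-\psi(0)\chi$. Together with \eqref{e:flux} it gives $\int L\psi\,d\sigma=0$,
which is assertion (2). In particular,
\begin{equation}\label{e:Green}
\int\chi\,Lu\,d\sigma=-B(u)\qquad\text{for}\quad u\in\Cc^\infty(\D^n).
\end{equation}

\smallskip
\noindent{\bf Proof of assertion (3).}
For $A\geq1$ and $r,\epsilon\in(0,1]$, consider the smooth map
$G:=(z-x,Af_\epsilon):\D^n\to\C^{n+1}$ and the smooth real function
$$u:=\log\big(r^2+\|G\|^2\big)=\log\big(r^2+\|z-x\|^2+A^2|f_\epsilon|^2\big).$$
Since $\bPhi G=0$, the Cauchy--Schwarz inequality gives
$$Lu=\frac{(r^2+\|G\|^2)\|\Phi G\|^2-|\langle\Phi G,G\rangle|^2}{(r^2+\|G\|^2)^2}
\geq\frac{r^2\|\Phi z\|^2}{(r^2+\|G\|^2)^2}\geq0.$$
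Fix $A$ and $\epsilon$. For $r$ small enough we have $\chi=1$ on $\B(x,r)$ and, by
Lemma \ref{L:f}(b), also $A|f_\epsilon|\leq r$ there. So $r^2+\|G\|^2\leq3r^2$ on this
ball, and \eqref{e:mass} and \eqref{e:Green} yield
\begin{equation}\label{e:key}
\frac{\|T\|_{\B(x,r)}}{9r^2}\leq\int\chi\,Lu\,d\sigma=-B(u).
\end{equation}
On $S$ the function $\|z-x\|$ is bounded below by a positive constant. Hence, for
fixed $A$, Lemma \ref{L:f}(c) shows that $u$ and
$$\Phi u=\frac{\Phi\|z-x\|^2+A^2\,\overline{f_\epsilon}\,\Phi f_\epsilon}
{r^2+\|z-x\|^2+A^2|f_\epsilon|^2}$$
are bounded on $S$ uniformly in $r$ and $\epsilon$. So is $\bPhi u=\overline{\Phi u}$.
In \eqref{e:key}, let first $r\to0$ and then $\epsilon\to0$. By Lemma \ref{L:f}(c) and
\eqref{e:continuity},
$$\frac\pi9\,\nu(T,x)\leq-B\big(\log(A^2+\|z-x\|^2)\big)
=-B\big(\log(1+A^{-2}\|z-x\|^2)\big),$$
where the equality comes from \eqref{e:flux}. As $A\to\infty$, the last term tends to
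$0$ by \eqref{e:continuity}. Therefore $\nu(T,x)=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:main}]
Condition \eqref{e:ray} holds because some ratio is not real. Being positive, $T$ has
finite mass on compact subsets of $\D^n\setminus\{0\}$. So Theorem \ref{T:main_bis}
applies to $T|_\Omega$, with any $r_0\in(0,1)$. Since $T$ has no mass on $\Zc$, we get
$\nu(T,0)=\nu(T|_\Omega,0)=0$.
\end{proof}

\section{Concluding remarks}\label{S:Remarks}

\begin{remark}
Condition \eqref{e:ray} is necessary in every dimension; for $n=2$ see \cite{Chen}.
If it fails, multiply $\Phi$ by a constant so that all $\lambda_j$ are positive. Let
$d\vartheta$ be the Haar probability measure on $(\R/2\pi\mathbb Z)^n$, and let
$\sigma$ be the image of $dt\otimes d\vartheta$ under
$$(t,\vartheta)\mapsto
\big(e^{-\lambda_1t+i\vartheta_1},\ldots,e^{-\lambda_nt+i\vartheta_n}\big),\qquad t>0.$$
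The image of this map is closed in $\D^n\setminus\{0\}$ and does not meet $\Zc$. On it,
$4L=\partial_t^2+(\sum\lambda_j\partial_{\vartheta_j})^2$. Integration by parts shows
that $T(\psi\omega):=\int\psi\,d\sigma$ defines a directed positive harmonic current
with no mass on $\Zc$. For $0<r<1$, define $t_r$ by $\sum e^{-2\lambda_jt_r}=r^2$. Then
$$\|T\|_{\B(0,r)}=\int_{t_r}^\infty\sum_j\lambda_j^2e^{-2\lambda_jt}\,dt
\geq\frac{r^2}2\min_j\lambda_j,$$
so $\nu(T,0)>0$.
\end{remark}

\begin{remark}
The proof gives no rate of decay for $r^{-2}\|T\|_{\B(0,r)}$, because $f_\epsilon$
does not tend to $1$ uniformly on $S$. By \cite[Theorem 1.1]{DW}, no rate is valid for
all $T$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} L. Alessandrini and G. Bassanelli,
Plurisubharmonic currents and their extension across analytic subsets,
\emph{Forum Math.} {\bf 5} (1993), 577--602.

\bibitem{Chen} Z. Chen,
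Directed harmonic currents near non-hyperbolic linearizable singularities,
\emph{Ergodic Theory Dynam. Systems}, published online 2022; arXiv:2011.05909.

\bibitem{DEE} K. Dabbek, F. Elkhadhra and H. El Mir,
Extension of plurisubharmonic currents,
\emph{Math. Z.} {\bf 245} (2003), 455--481.

\bibitem{Demailly} J.-P. Demailly,
Nombres de Lelong g\'en\'eralis\'es, th\'eor\`emes d'int\'egralit\'e et
d'analyticit\'e, \emph{Acta Math.} {\bf 159} (1987), 153--169.

\bibitem{DW} T.-C. Dinh and H. Wu,
Harmonic currents directed by foliations by Riemann surfaces,
\emph{Proc. Amer. Math. Soc.} {\bf 149} (2021), 3453--3461.

\bibitem{ElMir} H. El Mir,
Sur le prolongement des courants positifs ferm\'es,
\emph{Acta Math.} {\bf 153} (1984), 1--45.

\bibitem{FS} J. E. Forn{\ae}ss and N. Sibony,
Unique ergodicity of harmonic currents on singular foliations of $\mathbb P^2$,
\emph{Geom. Funct. Anal.} {\bf 19} (2010), 1334--1377.

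\bibitem{Ng18} V.-A. Nguy\^en,
Directed harmonic currents near hyperbolic singularities,
\emph{Ergodic Theory Dynam. Systems} {\bf 38} (2018); arXiv:1411.6421.

\bibitem{Ng20} V.-A. Nguy\^en,
Singular holomorphic foliations by curves. III: Zero Lelong numbers,
arXiv:2009.06566.

\bibitem{PS} M. P\u{a}un and N. Sibony,
Value distribution theory for parabolic Riemann surfaces, arXiv:1403.6596.

\bibitem{PL} E. Phragm\'en and E. Lindel\"of,
Sur une extension d'un principe classique de l'analyse et sur quelques
propri\'et\'es des fonctions monog\`enes dans le voisinage d'un point singulier,
\emph{Acta Math.} {\bf 31} (1908), 381--406.

\bibitem{Sibony} N. Sibony,
Quelques probl\`emes de prolongement de courants en analyse complexe,
\emph{Duke Math. J.} {\bf 52} (1985), 157--197.

\bibitem{Skoda} H. Skoda,
Prolongement des courants, positifs, ferm\'es de masse finie,
\emph{Invent. Math.} {\bf 66} (1982), 361--376.

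\end{thebibliography}

\end{document}
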